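\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Tight, non--fillable Seifert fibered three--manifolds via a symplectic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lisca and Stipsicz proved that there is no bound on the number of tight, non--fillable contact structures that a Seifert fibered three--manifold can carry. We give a short proof, using an explicit infinite family on one flat manifold. Beyond standard neighborhood theorems, the only contact topology needed is Bennequin's theorem and the Eliashberg--Gromov theorem that fillable structures are tight.
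\end{abstract}

\maketitle

\section{Introduction and statement of results}

A contact three--manifold $(Y,\xi)$ is \emph{overtwisted} if some embedded disk is tangent to $\xi$ along its whole boundary, and \emph{tight} otherwise. A \emph{filling} of $(Y,\xi)$ is a compact symplectic four--manifold $(W,\omega)$ with oriented boundary $Y$ such that $\omega|_\xi$ vanishes nowhere. Thus fillings are always meant in the weak sense. Fillable structures are tight, and Etnyre and Honda~\cite{EH} discovered that the converse fails. The purpose of this note is to give a simple proof of the main theorem of~\cite{LS}:

\begin{thm}[Lisca--Stipsicz]\label{t:main}
For every natural number $n$, some Seifert fibered $3$--manifold admits $n$ pairwise non--isomorphic contact structures which are tight and not fillable.
\end{thm}

The original proof uses Heegaard Floer homology, the Seiberg--Witten equations and Donaldson's theorem. Ghiggini~\cite{Gh} later found infinitely many such structures on a single Seifert manifold, using Reeb dynamics, convex surfaces and Heegaard Floer homology. The usual route today has two parts. First, the work of Colin~\cite{Co} and Honda--Kazez--Mati\'c~\cite{HKM} on toroidal manifolds supplies distinct tight structures with Giroux torsion along a separating torus. Second, such torsion excludes fillings, by Gay~\cite{Ga} and Ghiggini--Honda~\cite{GH}. The most elementary proofs of the second part that we know are those of Niederkr\"uger--Wendl~\cite{NW}, who study a moduli space of holomorphic annuli, and of Wendl~\cite{We} (see also~\cite{MNW}), who constructs a symplectic round handle leading to an overtwisted manifold.

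We use none of these results. Our examples are quotients of the standard contact $\R^3$, so no gluing theorem or convex surface theory is needed to prove them tight and distinct. For non--fillability we keep the strategy of Gay and Wendl, which is to turn a filling into a filling of an overtwisted manifold. The handle construction, however, is replaced by a single symplectic cut in the sense of Lerman~\cite{Le1,Le2}. This amounts to one substitution of coordinates, and the new contact form is given by a one--line formula.

\subsection*{Classical tools}
We rely on the following two theorems.

\begin{thm}[Bennequin~\cite{Be}]\label{t:B}
The standard contact structure on $\R^3$ is tight, and every Legendrian unknot $K$ in the standard contact $S^3$ satisfies $\tb(K)\leq -1$.
\end{thm}

\begin{thm}[Eliashberg~\cite{El1}, Gromov~\cite{Gr}; see also~\cite{ET}]\label{t:EG}
If a closed, possibly disconnected, contact $3$--manifold has a filling, then each of its components is tight.
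\end{thm}

We also use three textbook facts. Any two Legendrian knots have isomorphic neighborhoods~\cite{Ge}. A symplectic form is determined near a hypersurface, up to symplectomorphism, by its restriction to the hypersurface~\cite{Go}. A knot in $S^3$ with abelian group is trivial~\cite{Pa}.

\subsection*{Statement of results}
Write $\R^3=\C\times\R$, with coordinates $w=x+iy$ and $z$. For an integer $k\geq 1$ put
\[
\alpha_k=\cos (kz)\,dx-\sin (kz)\,dy=\re (e^{ikz}dw),
\]
so that $\alpha_k\wedge d\alpha_k=k\,dx\wedge dy\wedge dz$. Let $\Lambda=(2\pi\Z)^3$. The map
\[
\sigma(x,y,z)=(x+\pi,-y,-z)
\]
preserves every $\alpha_k$ and induces a free involution of $T^3=\R^3/\Lambda$. Hence $\alpha_k$ defines a positive contact structure $\xi_k$ on the closed oriented manifold
\[
M=T^3/\sigma .
\]
The circles in the $x$--direction form a Seifert fibration of $M$ over $T^2/\pm1=S^2$, with four singular fibers of multiplicity two.

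\begin{thm}\label{t:tight}
The structure $\xi_k$ is tight for every $k\geq 1$.
\end{thm}

\begin{thm}\label{t:distinct}
If $(M,\xi_k)$ and $(M,\xi_l)$ are isomorphic, then $k=l$.
\end{thm}

\begin{thm}\label{t:nonfill}
The structure $\xi_k$ is not fillable for $k\geq 3$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the last three theorems, the structures $\xi_3,\ldots,\xi_{n+2}$ on $M$ have the required properties. In particular, the same manifold serves for all $n$.
\end{proof}

Section~\ref{s:tight} derives Theorems~\ref{t:tight} and~\ref{t:distinct} from Theorem~\ref{t:B}, and Section~\ref{s:nonfill} derives Theorem~\ref{t:nonfill} from Theorem~\ref{t:EG}. Section~\ref{s:remarks} completes the comparison with earlier work.

\section{Proof of Theorems~\ref{t:tight} and~\ref{t:distinct}}\label{s:tight}

For the forms $\alpha_k$ on $T^3$ both statements are well known from the work of Giroux~\cite{Gi1,Gi2} and Kanda~\cite{Ka}. The idea of recovering $k$ from the twisting of Legendrian curves is taken from there. We give complete arguments.

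\begin{proof}[Proof of Theorem~\ref{t:tight}]
Set $u+iv=e^{ikz}w$. Then $(u,v,z)$ are global coordinates on $\R^3$, in which $\alpha_k=du+kv\,dz$. So the universal cover of $(M,\xi_k)$ is the standard contact $\R^3$. An overtwisted disk in $M$ would lift to it, contrary to Theorem~\ref{t:B}.
\end{proof}

Let $S^1=\R/2\pi\Z$, and let $V_k$ denote $\C\times S^1$ with the contact structure $\ker\alpha_k$. The circles $L_a=\{a\}\times S^1$ are Legendrian.

\begin{lem}\label{l:twist}
Let $G\colon V_k\to V_l$ be a contactomorphism. Suppose that there are $w\in\C$ and disjoint round disks $D,D'\subset\C$ with $G(L_0)\subset D\times S^1$ and $G(L_w)\subset D'\times S^1$. Then $l\leq k$.
\end{lem}

\begin{proof}
The contact planes of $V_k$ are spanned by $\partial_z$ and the horizontal vector $ie^{-ikz}$. Along $L_a$ they therefore make $k$ left--handed turns relative to a constant horizontal direction. So if $a\neq b$ and $f$ is a contact embedding into $S^3$ of a neighborhood of the annulus $[a,b]\times S^1\subset V_k$, then
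\begin{equation}\label{e:tb}
\lk (f(L_a),f(L_b))=\tb (f(L_a))+k .
\end{equation}

Choose a closed disk $\Delta\subset\C$ about $0$ such that the interior of $\Delta\times S^1\subset V_l$ contains $(D\cup D')\times S^1$ and $G([0,w]\times S^1)$. Real dilations of $\C$ act on $V_l$ by contactomorphisms, and shrink $\Delta\times S^1$ into any neighborhood of $L_0$. Hence there is a contact embedding $j\colon\Delta\times S^1\to S^3$ such that $j(L_0)$ is an unknot with $\tb=-1$. All the $j(L_a)$ are Legendrian isotopic, so they too have $\tb=-1$.

Let $K=jG(L_0)$, and let $a,b$ be the centers of $D,D'$. Inside the disjoint solid tori $D\times S^1$ and $D'\times S^1$, the curves $G(L_0)$ and $G(L_w)$ are homotopic to $L_a$ and $L_b$, possibly with both orientations reversed. Applying~\eqref{e:tb} to $jG$ and to $j$ gives
\[
\tb(K)+k=\lk(K,jG(L_w))=\lk (j(L_a),j(L_b))=-1+l .
\]

By Theorem~\ref{t:B} it remains to see that $K$ is unknotted. The space $(\Delta\times S^1)\setminus G(L_0)$ is a deformation retract of $V_l\setminus G(L_0)\cong V_k\setminus L_0$, so its fundamental group is $\Z^2$. Gluing a solid torus to its boundary yields $S^3\setminus K$. The group of $K$ is thus a quotient of $\Z^2$, and $K$ is trivial.
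\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:distinct}]
Lift an isomorphism to a contactomorphism
\[
F\colon(\R^3,\ker\alpha_k)\to(\R^3,\ker\alpha_l).
\]
Conjugation by $F$ is an automorphism of the deck group $\Lambda\cup\Lambda\sigma$. It preserves $\Lambda$, which is the set of elements with finitely many conjugates. So there is $A\in GL(3,\Z)$ with $F(P+\lambda)=F(P)+A\lambda$ for all $P\in\R^3$ and $\lambda\in\Lambda$. In particular $F-A$ is bounded.

We correct $F$ so that its linear part preserves the vertical axis. For $\mu\in\C$ put
\[
S_{k,\mu}(w,z)=\Bigl(w+\mu z+\frac{\bar\mu}{2ik}\,e^{-2ikz},\ z\Bigr).
\]
This is a linear shear plus a $2\pi$--periodic function of $z$. It preserves $\alpha_k$, because $\re(\mu e^{ikz}-\bar\mu e^{-ikz})=0$. The three integer vectors $(\mu,1)$ with $\mu\in\{0,1,i\}$ span $\C\times\R$. For one of them, therefore, $A(\mu,1)=m(\nu,1)$ with $\nu\in\C$ and $m$ a nonzero integer. The contactomorphism $G=S_{l,\nu}^{-1}\circ F\circ S_{k,\mu}$ then satisfies
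\[
G(w,z+2\pi)=G(w,z)+(0,2\pi m).
\]
After dividing the last coordinate of the target by $|m|$, it descends to a contactomorphism $V_k\to V_{l|m|}$.

Moreover, $G$ is at bounded distance from a linear isomorphism preserving the vertical axis. So the $\C$--component of $G(w,z)$ is within a fixed distance of $Bw$, for some real linear automorphism $B$ of $\C$. For $|w|$ large Lemma~\ref{l:twist} applies, and gives $l\leq l|m|\leq k$. By symmetry $k=l$.
\end{proof}

\section{The proof of non--fillability}\label{s:nonfill}

The next proposition is a form of the Giroux torsion obstruction of~\cite{Ga,GH,NW,We}. The first step of its proof is a standard collar argument going back to Eliashberg~\cite{El2}.

\begin{prop}\label{p:cut}
Let $(Y,\ker\alpha)$ be a closed, connected contact $3$--manifold. Suppose that $Y$ contains a layer $N=T^2\times[-\delta,2\pi+\delta]$, $\delta>0$, with coordinates $(x,y,\theta)$ in which
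\[
\alpha=\cos\theta\,dx-\sin\theta\,dy .
\]
Then no filling $(W,\omega)$ of $Y$ satisfies $\int_{T^2\times\{0\}}\omega=0$.
\end{prop}

\begin{proof}
Suppose that $(W,\omega)$ is such a filling, and let $\omega_Y$ be the restriction of $\omega$ to $Y$. Changing the sign of $\omega$ if necessary, we have $\alpha\wedge\omega_Y>0$. By hypothesis $\omega_Y$ is exact on $N$, so there is a $1$--form $\beta$ on $Y$ such that $\eta=\omega_Y-d\beta$ vanishes on $N$.

\smallskip\noindent\emph{Step 1: the collar.}
Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $c>0$ consider the closed form
\[
\Omega=\omega_Y+d\bigl(t\alpha-\chi(t/c)\beta\bigr)
\]
on $[0,\infty)\times Y$. It satisfies
\[
\tfrac12\,\Omega^2=dt\wedge\bigl(\alpha-c^{-1}\chi'(t/c)\beta\bigr)\wedge\bigl(t\,d\alpha+\omega_Y-\chi(t/c)\,d\beta\bigr).
\]
For $t\leq c/4$ this is $dt\wedge\alpha\wedge(t\,d\alpha+\omega_Y)>0$. For $t\geq c/4$ it is $t\,dt\wedge(\alpha\wedge d\alpha+O(1/c))$, uniformly in $t$. Fix $c$ so large that $\Omega$ is symplectic. Since $\Omega$ restricts to $\omega_Y$ on $\{0\}\times Y$, it glues to $\omega$. For each $R>c$ we obtain a compact symplectic manifold
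\[
W_R=W\cup([0,R]\times Y),\qquad \Omega=\eta+d(t\alpha)\quad\text{for } t\geq c/2 .
\]

\smallskip\noindent\emph{Step 2: the cut.}
On $[0,R]\times N$ put $p=t\cos\theta$ and $q=t\sin\theta$. Let $Q\subset W_R$ be the open set where $0<\theta<\pi$ and $q>c/2$. In the coordinates $(p,x,q,y)$,
\[
Q=\{q>c/2,\ p^2+q^2\leq R^2\},\qquad \Omega=dp\wedge dx-dq\wedge dy .
\]
Delete from $W_R$ the part of $Q$ where $q>c$, and collapse each $y$--circle in $Q\cap\{q=c\}$ to a point. Call the resulting compact space $W'$. Substitute
\[
q=c-r^2
\]
and read $(r,y)$ as polar coordinates. What remains of $Q$ becomes
\[
U=\bigl\{(p,x,re^{iy})\in\R\times S^1\times\C\ :\ r^2<c/2,\ \ p^2+(c-r^2)^2\leq R^2\bigr\},
\]
and $\Omega$ becomes the standard form $dp\wedge dx+2r\,dr\wedge dy$. This form is smooth and symplectic across $r=0$. As $R>c$, we have $p\neq0$ on the boundary $\partial U=\{p^2+(c-r^2)^2=R^2\}$. So $\partial U$ consists of two smooth open solid tori, each with coordinates $(x,re^{iy})$.

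Thus $(W',\Omega)$ is a compact symplectic manifold with smooth boundary $Y'$. With $\varepsilon=\arcsin(c/R)$, the manifold $Y'$ arises from $Y=\{R\}\times Y$ by deleting $T^2\times(\varepsilon,\pi-\varepsilon)$ and collapsing the $y$--circles of the two exposed tori.

\smallskip\noindent\emph{Step 3: the contact form.}
Fix a smooth function $\rho(\theta)$ on $N$ which vanishes near $\partial N$ and equals $1$ for $0\leq\theta\leq2\pi+\delta/2$. On $Y$ put
\[
\alpha'=R\alpha+c\rho\,dy .
\]
As $R\to\infty$, the form $\alpha'/R$ tends to $\alpha$ in $C^1$, and the restriction of $\Omega/R$ to $\{R\}\times Y$ tends to $d\alpha$. Fix $R$ so large that $\varepsilon<\delta/2$ and
\begin{equation}\label{e:pos}
\alpha'\wedge d\alpha'>0,\qquad \alpha'\wedge\Omega>0
\end{equation}
on $\{R\}\times Y$. On $\partial U\setminus\{r=0\}$ we have
\[
\alpha'=p\,dx+(c-q)\,dy=p\,dx+r^2dy .
\]
Hence $\alpha'$ defines a smooth form on all of $Y'$, with $d\alpha'=\Omega$ on $\partial U$. Along $r=0$ both forms in~\eqref{e:pos} equal $2p$ times the volume form $dx\wedge r\,dr\wedge dy$. They are therefore nonzero there, and positive by continuity. So $(W',\Omega)$ is a filling of $(Y',\ker\alpha')$.

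\smallskip\noindent\emph{Step 4: the overtwisted disk.}
The annulus $\{x=0,\ \pi-\varepsilon\leq\theta\leq2\pi+\varepsilon\}\subset N$ becomes a smooth disk in $Y'$, since its boundary circle $\theta=\pi-\varepsilon$ is collapsed to the origin of the polar coordinates. On this disk $\alpha'$ restricts to $(c-R\sin\theta)\,dy$, which vanishes along the boundary $\theta=2\pi+\varepsilon$. The disk is overtwisted, contradicting Theorem~\ref{t:EG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonfill}]
The subset $\{0<z<\pi\}$ of $T^3$ projects injectively to $M$. For $k\geq3$ and $\delta=\pi/4$, the map
\[
(x,y,\theta)\longmapsto\bigl(y,\,-x,\,(\theta+\pi/2)/k\bigr)
\]
embeds $N$ in this subset and pulls $\alpha_k$ back to $\cos\theta\,dx-\sin\theta\,dy$. The torus $\theta=0$ is the whole boundary of the region $\{\cos z\geq\cos(\pi/2k)\}\subset M$. By Stokes' theorem, every closed $2$--form on $M$ has integral zero over it. Proposition~\ref{p:cut} therefore excludes all fillings of $(M,\xi_k)$.
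\end{proof}

\section{Concluding remarks}\label{s:remarks}

The structures $\xi_k$ themselves are not new. The manifold $M$ is a torus bundle, so they fall under the classification of Giroux~\cite{Gi3} and Honda~\cite{Ho}, and $(M,\xi_1)$ appears as a quotient of $T^3$ in~\cite{We}. Some lower bound on $k$ is needed in Theorem~\ref{t:nonfill}, because $\xi_1$ is filled by the disk cotangent bundle of the Klein bottle. The involution is needed as well, since on $T^3$ all the structures $\ker\alpha_k$ are fillable~\cite{Gi1}. Its only role is to make the tori $\{z=\mathrm{const}\}$ separating.

As a smooth manifold, $W'$ is $W$ with a round $2$--handle attached. This is the handle used in~\cite{We}, and it is also mentioned at the end of~\cite{Ga}, whose cobordisms are built from toric moment map pictures. The simplification comes from making the cut at a fixed level $c$ and then moving the boundary far away. No corners arise, and no symplectic form has to be extended over a handle. Away from two circles the new contact structure is a small perturbation of the old one, so the contact and filling conditions hold automatically.

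Finally, the examples of~\cite{LS} are different from the ones used here. They have nonzero Ozsv\'ath--Szab\'o invariants, a property which is not part of Theorem~\ref{t:main}, and we make no claim about them.

\end{document}
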